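# Off-perturbative states of the random field Ising model in three, four and five dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-perturbative part of the mean-field free energy is derived for the ferromagnetic phase of the random field Ginzburg–Landau model in dimensions $D=3,4,5$. Replica calculations predict that it disappears above three dimensions. It is proved that in all three dimensions the averaged free energy exceeds its Borel-resummed perturbation series by an essentially singular term $\exp[-S_D|\tau|^{(6-D)/2}/gh_0^2]$, the weak disorder limit being taken before the cutoffs are removed. The constant $S_D$ is the exact threshold of the Gaussian action above which the saddle-point equation can have several solutions, and it is attained on a localized instanton. In three dimensions $8\sqrt2\pi/3<S_3<16\sqrt2\pi/3$, which excludes the exponent previously proposed for the free energy.

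**Key words:** random fields, instantons, metastable states, essential singularities, Borel summation.

## 1. Introduction

A weakly disordered system is normally described by an expansion which follows one minimum of the Hamiltonian as the disorder is switched on. A rare fluctuation of the disorder can, however, create a second minimum. Since the work of Griffiths [1], such rare regions have been expected to give exponentially small, non-analytic terms in the free energy. To compute such a term one must find the most probable fluctuation which does this. One must also define the perturbative part with exponential accuracy, since its series generally diverges.

We consider this problem for the low-temperature phase of the random field Ising model in its continuous form,

$$H=\int d^Dx\Big[\tfrac12(\nabla\phi)^2-\tfrac12|\tau|\phi^2+\tfrac14g\phi^4-h\phi\Big],\qquad \overline{h(x)h(y)}=h_0^2\,\delta(x-y). \tag{1}$$

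Ferromagnetic order requires $D>2$ [2], and the upper critical dimension is six. Thermal fluctuations are neglected, so the free energy of a sample is the minimum of $H$. The only dimensionless parameter is then

$$t=gh_0^2\,|\tau|^{-(6-D)/2}. \tag{2}$$

The supersymmetric form of the perturbation theory [3] fails when the saddle-point equation has several solutions, and it was proposed in [4,5] to describe their effect by replica instantons. In this way Dotsenko [6] obtained an off-perturbative contribution $F_G\sim\exp[-E_0(D)/t]$ for $2<D<3$. He left $D=3$ open and concluded that there is no such contribution for $D>3$. The sequel [7] repeats this conclusion and derives, from large droplets, $F_G\sim\exp(-E_*/t)$ for $D=3$, with $E_*=8\sqrt2\pi/3$.

The closest work to ours is that of Müller and Silva [8]. Studying hysteresis in $D=3$, they minimized the Gaussian action numerically over spherically symmetric, marginally stable states. At zero external field they found a threefold degenerate minimum, and estimated from it the density of two-level systems as $\exp(-23.2/t)$ in our units. Their calculation does not show that this configuration is optimal among all fields, and it does not treat the averaged free energy or $D>3$.

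We use their variational principle without any symmetry assumption:

$$S_D=\inf\Big\{\tfrac12\int(-\Delta u-u+u^3)^2\,d^Dx:\ u-1\in H^2(\mathbb R^D),\ \inf\operatorname{spec}(-\Delta+3u^2-1)\le0\Big\}. \tag{3}$$

Section 2 gives a general scheme which splits the free energy into a Borel integral and a mean barrier height. In Section 3 it is proved that for $D=3,4,5$ the infimum (3) is attained, and that no field of smaller action has a second stationary state. In Section 4 these results are combined into

$$F_G\sim\exp\Big[-S_D\,\frac{|\tau|^{(6-D)/2}}{gh_0^2}\Big],\qquad D=3,4,5, \tag{4}$$

whose precise meaning is given in Theorem 2. For $D=3$ we also prove

$$E_*<S_3<2E_*. \tag{5}$$

The results and their limitations are discussed in Section 5.

## 2. General scheme of calculations

Let the configurations $u$ form a Euclidean space $X$ of odd dimension $N=2p+1\ge3$. Let $\mathcal H_k[u]=\mathcal H_0[u]-\langle k,u-u_0\rangle$, where $\mathcal H_0$ is a polynomial and $u_0$ is the pure ground state. The components of $k$ are independent centered Gaussians of variance $t$. We denote the ground state energy by $E(k)$, assume $|E(k)|\le C(1+\|k\|^2)$, and put $\mathcal F(t)=\overline{E(k)}$. Define

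$$K[u]=\nabla\mathcal H_0[u],\qquad L_u=\nabla^2\mathcal H_0[u],\qquad A[u]=\tfrac12\|K[u]\|^2, \tag{6}$$

and let $\lambda(u)$ be the bottom of the spectrum of $L_u$. We call $u$ a *solution for $k$* if $K[u]=k$. Note that $\nabla A=L_uK[u]$.

Suppose that for some $s_2>0$ there is a bounded set $\Omega\ni u_0$, a union of connected components of $\{A<s_2\}$, which satisfies three conditions.

**(I)** The only critical point of $A$ in $\Omega$ is $u_0$. There $K[u_0]=0$ and $L_{u_0}>0$.

**(II)** For $\frac12\|k\|^2<s_2$, the solutions in $\Omega$ are exactly the stationary points of $f(x)=\mathcal H_k[u(x)]$ along some smooth arc $u(x)$. At each of them $L_u$ has $N-1$ positive eigenvalues, and the remaining one has the sign of $f''$. One of them is a ground state, with $L_u\ge0$.

**(III)** The following number is smaller than $s_2$:

$$S_X=\inf\{A[u]:u\in\Omega,\ \lambda(u)<0\}. \tag{7}$$

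By (I), $S_X>0$. Fix $s_1$ with $S_X<s_1<s_2$. We write $\doteq$ for equality up to $O(t^{-N}e^{-s_1/t})$, and $[\,\cdot\,]_1$ for the Gaussian integral restricted to $\frac12\|k\|^2<s_1$. Then $\mathcal F\doteq[E]_1$.

We compare $E$ with the signed sum of Parisi and Sourlas [3],

$$E_{PS}(k)=\sum_{u\in\Omega,\ K[u]=k}\operatorname{sign}(\det L_u)\,\mathcal H_k[u]. \tag{8}$$

By Sard's theorem, for almost every $k$ the solutions are nondegenerate and finite in number. The map $K$ is proper from $\Omega$ to the ball $\frac12\|k\|^2<s_2$. Its degree, evaluated at $k=0$, is $1$.

Minima and maxima of $f$ alternate. Since the degree is $1$, their sequence begins and ends with a minimum. Pair each maximum $x_j$ with the adjacent minimum $x_j'$ on the side away from the ground state. Then

$$U(k)\equiv E(k)-E_{PS}(k)=\sum_j\big[f(x_j)-f(x_j')\big]\ge0. \tag{9}$$

This sum of barrier heights is positive exactly when some solution in $\Omega$ has $\lambda<0$.

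Thus $U=0$ for $\frac12\|k\|^2<S_X$. Near a point with $\lambda<0$ the map $K$ is a local diffeomorphism, by (II). Hence $U>0$ almost everywhere on open sets of fields with action arbitrarily close to $S_X$. The change of variables $k=K[u]$ shows that $U$ is integrable. Therefore

$$[U]_1=\exp\big[-(S_X+o(1))/t\big],\qquad t\to0. \tag{10}$$

It remains to identify $[E_{PS}]_1$. For this we use the familiar representation of a Borel transform by integrals over level sets of the action [9]. The same change of variables gives

$$[E_{PS}]_1=t^{-N/2}\int_0^{s_1}e^{-s/t}m(s)\,ds,\qquad m(s)=\int_\Omega\frac{du}{(2\pi)^{N/2}}\,\mathcal H_{K[u]}[u]\,\det L_u\;\delta(A[u]-s). \tag{11}$$

The factor multiplying the delta function is a polynomial. By (I), the analytic flow of $\nabla A/\|\nabla A\|^2$ carries the compact level sets of $A$ into one another. So $m$ is analytic on $(0,s_2)$. The analytic Morse lemma at $u_0$ gives a convergent expansion near zero, which we write as

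$$m(s)=s^{p-1/2}\,\hat m(s),\qquad \hat m(s)=\sum_{j\ge0}\frac{a_js^j}{\Gamma(j+p+\frac12)}. \tag{12}$$

By (10), (11) and Watson's lemma, $\sum a_jt^j$ is the perturbation series of $\mathcal F$.

Let $I^\alpha$ be the Riemann–Liouville integral, $I^\alpha m(s)=\Gamma(\alpha)^{-1}\int_0^s(s-y)^{\alpha-1}m(y)\,dy$. The Borel transform of the series is

$$B(s)\equiv\sum_j\frac{a_js^j}{j!}=\partial_s^pI^{1/2}m=\partial_s^p\Big[\frac{s^p}{\sqrt\pi}\int_0^1\frac{y^{p-1/2}}{\sqrt{1-y}}\,\hat m(sy)\,dy\Big]. \tag{13}$$

The last expression continues $B$ analytically along $[0,s_2)$, and $m=I^{p-1/2}B$ there.

Now set $B$ to zero beyond $s_1$. Then $I^{p-1/2}B$ is unchanged below $s_1$ and grows at most polynomially above it. Its Laplace transform is $t^{p-1/2}\int_0^{s_1}e^{-s/t}B\,ds$. We conclude that

$$\mathcal F(t)\doteq\frac1t\int_0^{s_1}e^{-s/t}B(s)\,ds+[U]_1. \tag{14}$$

So the Borel transform is regular at $s=S_X$, and yet the Borel integral misses the positive term (10). Moving the endpoint $s_1$ within $(S_X,s_2)$ changes the integral by an exponentially smaller amount.

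## 3. Random field Ising model: instanton solutions

Put $\phi(x)=\sqrt{|\tau|/g}\;u(x\sqrt{|\tau|})$ and $h(x)=|\tau|^{3/2}g^{-1/2}k(x\sqrt{|\tau|})$. Then $k$ is white noise of strength $t$. Up to a constant and a $u$-independent term of zero mean, $H$ equals $|\tau|^{2-D/2}g^{-1}\mathcal H_k$, where

$$\mathcal H_k[u]=\int\Big[\tfrac12(\nabla u)^2+W(u)-k\,(u-1)\Big],\qquad W(u)=\tfrac14(u^2-1)^2. \tag{15}$$

We keep the notation (6), with $\|\cdot\|$ the $L^2$ norm. The wall tension is $\sigma=\int_{-1}^1\sqrt{2W}\,du=2\sqrt2/3$.

We start with a heuristic estimate, which is not used in the proofs. A large droplet of radius $R$ is held in place by the field $k\simeq-(D-1)u'/R$, whose action is

$$A\simeq\tfrac12(D-1)^2\,\sigma\,|\mathbb S^{D-1}|\,R^{D-3}. \tag{16}$$

This scaling was found in [7]. For $D>3$ large droplets are suppressed, but droplets with $R\sim1$ remain possible. For $D=3$ the estimate gives $8\pi\sigma=2E_*$.

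The replica equations of [6,7] are $K[\psi]=2\chi$ and $L_\psi\chi=0$, that is,

$$L_uK[u]=0. \tag{17}$$

They describe the critical points of $A$. (The difference between $2E_*$ and $E_*$ is a matter of normalization: inserting eq. (55) of [7] into its eq. (53) gives twice its eq. (58). The bounds (5) exclude both values.)

We now turn to the proofs, on $\mathbb R^D$ with $D\in\{3,4,5\}$. To control large droplets we temporarily replace $W$ by $W+\frac\eta2(u-1)^2$, with $0\le\eta\le\frac18$, keeping the same symbols. With $w=u-1$,

$$K[u]=-\Delta w+(2+\eta)w+3w^2+w^3. \tag{18}$$

Solutions are required to have $w\in H^2$, and "bounded in $H^2$" refers to $w$. In these dimensions $H^2\subset L^{10}$, and the embeddings $H^2\subset L^6$ and $H^1\subset L^3$ are locally compact. We have

$$K[u]-K[\tilde u]=L_{u,\tilde u}(u-\tilde u),\qquad L_{u,\tilde u}=-\Delta+2+\eta+Q,\qquad Q=u^2+u\tilde u+\tilde u^2-3, \tag{19}$$

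and $L_u=L_{u,u}$. Here $Q\ge-3$ and $Q\in L^3$. The following facts about such operators are standard [10]:

- They are self-adjoint on $H^2$, with core $C_c^\infty$ and essential spectrum $[2+\eta,\infty)$.
- Eigenfunctions below the essential spectrum are continuous and decay exponentially.
- The lowest such eigenvalue is simple, with a strictly positive eigenfunction.

Multiplying $K[u]=k$ by $-\Delta w$ and using $W''\ge-1$ gives

$$\|\Delta w\|^2\le\|k\|^2+2\|\nabla w\|^2. \tag{20}$$

The same argument with difference quotients shows that weak solutions with $w\in H^1\cap L^4$ lie in $H^2$. On each unit cube $\square$ we also have

$$\int_\square|\psi|^3\le C\,\|\psi\|_{L^3(\square)}\|\psi\|^2_{H^1(\square)}. \tag{21}$$

It is known that the ansatz $k=-2u'/r$ reduces (17) to the pure equation in dimension $D-2$ [5,7,8]; see also [11]. Our first step shows that for a stable solution this ansatz, including spherical symmetry, is forced.

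**Lemma 1.** *If $K[u]=0$, then $u=1$. The same holds if $L_uK[u]=0$ and $\lambda(u)\ge0$.*

*Proof.* The first statement follows from the Derrick–Pohozaev identity $\frac{D-2}2\|\nabla u\|^2+D\int W=0$ [12].

For the second, suppose $k=K[u]\ne0$. Then $k$ is the lowest eigenfunction of $L_u$, so it spans the kernel and decays exponentially. Differentiating the equation gives $L_u\partial_iu=\partial_ik$. Also $L_u(x_ik)=x_iL_uk-2\partial_ik$. Hence, in the sense of distributions,

$$L_u(x_ik+2\partial_iu)=x_i\,L_uk. \tag{22}$$

(This combination also occurs in the superrotations of [3].) The right side vanishes, so $x_ik+2\partial_iu=a_ik$ for some constants $a_i$.

Thus $u$ depends only on $r=|x-a|$, with $k=-2u'/r$ and $u'(0)=0$. The equation $K[u]=k$ becomes

$$u''+\frac{D-3}{r}\,u'=W'(u). \tag{23}$$

The function $P=\frac12u'^2-W(u)$ obeys $P'=-(D-3)u'^2/r\le0$, with $P(0)\le0$ and $P(\infty)=0$. So $P\equiv0$. For $D>3$ this gives $u'\equiv0$. For $D=3$ it gives $W(u(0))=0$, hence $W'(u(0))=0$, and again $u$ is constant. Both contradict $k\ne0$. ∎

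**Lemma 2.** *Let $k\in L^2$.*

*(a) $\mathcal H_k$ has a minimizer with $w\in H^1\cap L^4$. All such ground states are solutions, bounded in $H^2$ in terms of $\|k\|$ alone.*

*(b) If $k$ is an $L^2$ limit of fields $k_j$ having only one solution, then its ground state is unique.*

*(c) For every solution $u$ there are solutions $u_-\le u\le u_+$ with $\lambda(u_\pm)\ge0$.*

*Proof.* (a) Let $\vartheta(u)$ equal $1$ for $u\le-\frac12$, equal $0$ for $u\ge-\frac14$, and be linear in between. Then $\int|\nabla\vartheta(u)|\le C\int|\nabla u|\sqrt W\le C\mathcal H_0$. By the Sobolev inequality, the set $\{u\le-\frac12\}$ has volume at most $C\mathcal H_0^{D/(D-1)}$. On this set $w^2\le C(1+W)$, and off it $w^2\le16W$. Hence

$$\|w\|^2\le C\big(\mathcal H_0+\mathcal H_0^{3/2}\big). \tag{24}$$

Since $\mathcal H_k\ge\mathcal H_0-\|k\|\|w\|$, sublevel sets are bounded in $H^1\cap L^4$. The minimum exists by weak lower semicontinuity, and (20) gives the $H^2$ bound.

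(b) Along a weakly convergent minimizing sequence the linear term converges. The other two terms are separately lower semicontinuous, so they converge too. Hence the gradients converge strongly.

For a sequence of ground states, interpolation then gives convergence in $L^4\cap L^6$, and (18) gives convergence in $H^2$. So the set $\mathcal G$ of ground states is compact.

Suppose $u$ is not isolated in $\mathcal G$. Then $\ker L_u$ is spanned by some $\chi>0$. The Lyapunov–Schmidt reduction of $K=k$ is one analytic equation in one variable. Its zeros accumulate, so it vanishes identically. This gives an arc $u+y\chi+O(y^2)$, $|y|<y_0$, of solutions, all with the same energy. Therefore $\int e^{-|x|}w$ has no maximum on the compact set of non-isolated ground states. That set must be empty, so $\mathcal G$ is finite.

Let $u_1\ne u_2$ belong to $\mathcal G$. Minimize $\mathcal H_{k_j}$ under the constraint $\|\nabla(u-u_i)\|\le\rho$, where $\rho$ is less than half of the smallest such distance between ground states. The minimizers form a minimizing sequence for $\mathcal H_k$, so their gradients converge to $\nabla u_i$. For large $j$ the constraints are inactive. Then $k_j$ has two solutions, a contradiction.

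(c) Let $u_-$ minimize $\mathcal H_k$ among functions not exceeding $u$. Put $v=u_-+s\varphi$ with $\varphi\in C_c^\infty$. Since $u$ is a solution and $W''\ge-1$,

$$\mathcal H_k[v]=\mathcal H_k[\min(v,u)]+\big(\mathcal H_k[\max(v,u)]-\mathcal H_k[u]\big)\ge\mathcal H_k[u_-]-\tfrac12s^2\|\varphi\|^2.$$

So $u_-$ is a solution. Its second variation is nonnegative on nonpositive functions. Replacing $\varphi$ by $-|\varphi|$ shows that it is nonnegative on all functions. The construction of $u_+$ is the same. ∎

Call a field *exceptional* if it has two different solutions, or a solution with $\lambda\le0$. The next lemma is a concentration argument of the usual kind [13].

**Lemma 3.** *Let $u_n,\tilde u_n$ be solutions for the same field $k_n$, bounded in $H^2$, with $\eta_n\to\eta$. Suppose $\|\psi_n\|=1$ and $\|(L_{u_n,\tilde u_n}-\mu_n)\psi_n\|\to0$, where $\mu_n\to\mu\le0$. After translations and passage to a subsequence, the weak limits satisfy*

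$$K[u]=K[\tilde u]=k,\qquad L_{u,\tilde u}\psi=\mu\psi,\qquad\psi\ne0.$$

*In particular, $k$ is exceptional.*

*Proof.* Take the scalar product with $\psi_n$. Since $Q_n\ge-3$, the $\psi_n$ are bounded in $H^1$. Moreover $\|Q_n\|_{L^3}\|\psi_n\|^2_{L^3}\ge2-o(1)$. By (21), the $L^3$ norm of $\psi_n$ on some unit cube stays bounded away from zero. Move this cube to the origin. Local compactness gives $\psi\neq0$ and allows passage to the limit in the equations. Finally, either $u\ne\tilde u$ or $\lambda(u)\le\mu\le0$. ∎

**Lemma 4.** *For fixed $\eta>0$, all solutions are bounded in $H^2$ in terms of $\|k\|$.*

*Proof.* Multiply the equation by $\zeta^6u^3$, where $\zeta$ is a smooth cutoff. Since $|\Delta\zeta^6|\le C\zeta^4$, Young's inequality gives $\int\zeta^6u^6\le C(1+\int\zeta^6k^2)$. Consequently

$$\|u\|_{H^2(B_1(x))}\le C\big(1+\|k\|_{L^2(B_3(x))}\big). \tag{25}$$

Consider first $H^2_{\rm loc}$ solutions of $K[u]=0$ with no condition at infinity. By (25) and elliptic regularity they are uniformly bounded, together with their derivatives. The zeros of $W'$ are $1$ and two negative numbers. If $u_*$ is the smallest zero, the maximum principle gives $u_*\le u\le1$.

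We claim that for suitable $\rho\geq\sqrt D$ and $\kappa>0$, the inequality $\|w\|_{L^2(B_\rho)}\le\kappa$ forces such a solution to be $1$. We use the sliding method [14]. Let $z$ minimize $\mathcal H_0$ in $B_r$ with boundary value $u_*$. Its energy is $O(r^{D-1})$, while $W\ge\eta/2$ at negative arguments. So $z_0=\max z>0$ for large $r$, and $z_0<1$ by the strong maximum principle.

Take $\rho=r+1$, and $\kappa$ so small that $u>z_0$ on $\overline{B_r}$. Then $u>u_*$ everywhere. As $z$ is translated continuously, a first contact with $u$ can occur neither on the boundary of the ball nor, by the strong maximum principle, inside it. Thus $u>z_0$ everywhere. Since $W'<0$ on $(0,1)$, the maximum principle gives $\inf u=1$. This proves the claim.

By (25) and compactness, for each $\epsilon>0$ there is therefore $R$ such that every solution satisfies

$$\|w\|_{L^2(B_\rho(x))}\le\kappa\ \text{ and }\ \|k\|_{L^2(B_R(x))}\le1/R\quad\Longrightarrow\quad\|w\|_{L^3(B_\rho(x))}<\epsilon. \tag{26}$$

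Take $\epsilon$ so small that the conclusion implies $\|w\|_{L^2(B_\rho(x))}<\kappa$.

The points which violate the condition on $k$ are covered by at most $R^2\|k\|^2$ balls of radius $2R$. Merging intersecting balls, we cover them by finitely many disjoint closed balls of bounded total radius. The complement $O$ of these balls is connected.

On $O$ the continuous function $\|w\|_{L^2(B_\rho(x))}$ never equals $\kappa$, and it vanishes at infinity. So the conclusion of (26) holds on all of $O$. Now multiply (18) by $w$. Use (21) on the cubes which meet $O$, and (25) on the boundedly many others:

$$\|\nabla w\|^2+2\|w\|^2\le\|k\|\|w\|+3\int|w|^3\le\|k\|\|w\|+C\epsilon\|w\|_{H^1}^2+C'.$$

Here $C$ does not depend on $\epsilon$. For small $\epsilon$ this bounds $w$ in $H^1$, and (20) completes the proof. ∎

We can now find the optimal fluctuation. Let $S(\eta)$ be the infimum of $\frac12\|k\|^2$ over exceptional fields. It is finite, because a function vanishing on a large ball has $\lambda<0$.

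We shall use the following observation. If $\lambda(u)\le0$, an arbitrarily small change of $u$ makes $\lambda<0$. Indeed, multiplying $u$ by $1-s\zeta$, with a cutoff $\zeta\geq 0$ such that $u\zeta\not\equiv0$, lowers the potential in $L_u$.

*Step 1. For $\eta>0$ the infimum is attained.* Take a minimizing sequence. Choose as $\psi_n$ either the normalized difference of two solutions, or the lowest eigenfunction of a solution with $\lambda\le0$. Lemmas 4 and 3 give an exceptional weak limit, whose action is at most $S(\eta)$.

*Step 2. For any $\eta\ge0$, a minimizing field $k$ has exactly one solution.* By Lemma 1, $k\ne0$. Let $u$ be a solution with $\lambda(u)\ge0$. Again by Lemma 1, $\nabla A[u]=L_uk\ne0$. So $u$ is an $H^2$ limit of functions $u_j$ with $A[u_j]<S(\eta)$.

Each $u_j$ is the only solution for $K[u_j]$, and is therefore its ground state. In the limit, $u$ is a ground state for $k$. This ground state is unique by Lemma 2(b). Thus there is only one solution with $\lambda\ge0$, and by Lemma 2(c) there is no other solution. Since $k$ is exceptional, $\lambda(u)=0$.

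*Step 3. For $\eta=0$ the infimum is attained.* Let $k$ be exceptional at $\eta=0$. If it has a solution with $\lambda\le0$, a small change makes $\lambda<0$, and this persists for small $\eta$. Otherwise it has two solutions with invertible Hessians, which persist by the implicit function theorem. Hence $\limsup_{\eta\to0}S(\eta)\le S(0)$.

By Step 2, the minimizers for $\eta>0$ are ground states. Lemma 2(a) therefore bounds them uniformly in $\eta$. Lemma 3, applied to their zero modes, gives an exceptional field at $\eta=0$ with action at most $S(0)$.

From now on $\eta=0$. Steps 2 and 3 show that $S(0)$ coincides with $S_D$ of eq. (3). Let $u$ be a minimizer and $\chi>0$ its normalized zero mode. The gradient of the simple eigenvalue $\lambda$ is $6u\chi^2\not\equiv0$. The Lagrange multiplier rule gives

$$-\Delta u-u+u^3=k,\qquad L_u\chi=0,\qquad L_uk=-\nu\,u\chi^2, \tag{27}$$

with $\nu>0$ by Lemma 1. The scalar product of the last equation with $\chi$ gives $\int u\chi^3=0$. We have proved the following.

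**Theorem 1.** *Let $D=3,4,5$. The infimum $S_D$ is positive and is attained. Every field with $\frac12\|k\|^2\le S_D$ has exactly one solution, while there are fields with action arbitrarily close to $S_D$ which have several. Every minimizer (instanton) is the ground state in its own field and satisfies (27), with $\nu>0$ and $\int u\chi^3=0$.*

It remains to prove the bounds (5). Let $D=3$.

*Upper bound.* For a radial function, $K[u]=(W'-u'')-2u'/r$. Squaring and integrating the cross term by parts gives

$$A[u]=2\pi\int_0^\infty r^2\big(u''-W'(u)\big)^2dr+8\pi\int_0^\infty\Big(\tfrac12u'^2+W(u)\Big)dr. \tag{28}$$

Take the droplet profile of [7], $q(r)=\tanh[(r-R)/\sqrt2]$, and put $\xi=e^{-\sqrt2R}$. Its conical point at the origin is allowed in $H^2(\mathbb R^3)$. Let $u=q+\gamma\varphi(r-R)$, where $\varphi\in C_c^\infty(\mathbb R)$ is fixed and $\int qq'^2\varphi\,dr=-1$.

For large $R$, both terms of (28) are stationary at $\gamma=0$, because $q''=W'(q)$. Also $q(0)=-1+2\xi+O(\xi^2)$. Hence

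$$A[u]=8\pi\sigma-16\sqrt2\,\pi\,\xi^2(1+o(1))+O(\gamma^2R^2).$$

Test $L_u$ on $\psi=\min(r,1)\,q'/r$. Since $q'''=W''(q)q'$,

$$\frac{\langle\psi,L_u\psi\rangle}{4\pi}=\int_0^1q'^2dr-6\gamma+O(\gamma^2)=O(\xi^2)-6\gamma+O(\gamma^2).$$

Choose $\gamma=\xi^{3/2}$ and $R$ large. Then $\lambda(u)<0$ and $A[u]<8\pi\sigma$. Therefore $S_3<2E_*$.

*Lower bound.* Since $\int u\chi^3=0$, an instanton is negative at some point, which we take as the origin. By Step 2 it is a limit, in $H^2\subset C^0$, of functions of smaller action. So for some $s<S_3$, the ball $\frac12\|k\|^2\le s$ contains a field whose solution has $u(0)<0$.

On this ball $u(0)$ is a weakly continuous function of $k$, by uniqueness and Lemma 2(a). Choose $k$ which minimizes it. Since $L_u>0$, the derivative of $u(0)$ with respect to $k$ is the exponentially decaying Green function $L_u^{-1}\delta_0$. Hence $k$ is proportional to this function, and $x_iL_uk=0$.

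Identity (22) now gives $x_ik+2\partial_iu=0$. So $u$ is radial, $k=-2u'/r$, and $u''=W'(u)$ for $r>0$. It follows that $u'^2=2W$, and

$$S_3>s\ge A[u]=8\pi\int_0^\infty u'^2dr\ge8\pi\int_0^1\sqrt{2W}\,du=4\pi\sigma=E_*.$$

This proves (5). The numerical value $23.2$ of [8] lies between $E_*\simeq11.85$ and $2E_*\simeq23.70$.

## 4. Random field Ising model: free energy

To define the disorder average, place the system on a torus of integer side $\ell$ and volume $V=\ell^D$. Keep the Fourier modes of $u$ and $k$ with momenta at most $\Lambda$ in modulus. They form a space $X$ of odd dimension, and $K$ and $L_u$ now include the projection $\Pi$ on $X$. The "up" phase is selected by the sign of the magnetization:

$$E(k)=\min\Big\{\mathcal H_k[u]:u\in X,\ \int u\ge0\Big\},\qquad\mathcal F(t)=\overline{E(k)}. \tag{29}$$

We verify conditions (I)–(III), with $u_0=1$, for large $\ell$ and $\Lambda$.

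First, (24) holds uniformly in $\ell$ when $\int u\ge0$. If $u\ge-\frac14$ on at least a tenth of the torus, the scale-invariant Sobolev–Poincaré inequality applies to $\vartheta(u)$. Otherwise $\int u\ge0$ forces $\int(u-1)_+\ge V/8$. Then $V\le64\mathcal H_0$, which again bounds the volume of $\{u\le-\frac12\}$.

It follows that for $\frac12\|k\|^2\le S_D+1$ the ground states are bounded in $H^1$. For large $\ell$ the constraint in (29) is then inactive. So they are solutions, and (20) gives $\|w\|_{H^2}\le M_0$, with $M_0$ independent of $\ell$ and $\Lambda$. Let $M_0$ also bound the instantons, and fix any $M\ge M_0+2$. For $0<\delta<\frac12$ set

$$s_1=S_D+\delta,\qquad s_2=S_D+2\delta,\qquad\Omega=\{u\in X:\ A[u]<s_2,\ \|w\|_{H^2}\le M\}.$$

**Lemma 5.** *There is $c>0$ with the following property. For any $\theta>0$, if $\delta$ is small enough and $\ell,\Lambda$ are large enough, then for all $u,\tilde u\in\Omega$:*

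*(a) the second eigenvalue of $L_u$ is at least $c$;*

*(b) $K[u]=K[\tilde u]$ implies $\|u-\tilde u\|_{H^2}<\theta$;*

*(c) $L_uK[u]=0$ implies $u=1$.*

*Proof.* A failure would give a sequence with $\ell_n,\Lambda_n\to\infty$ and $\limsup A[u_n]\le S_D$. Lemma 3 holds for such sequences, with local weak limits defined on $\mathbb R^D$. Indeed, the Sobolev constants are uniform, and $\|\Pi_n\varphi-\varphi\|_{H^2}\to0$ for each $\varphi\in C_c^\infty$.

Each application of Lemma 3 gives centers around which $k_n$ converges weakly to an exceptional field. Its action must be exactly $S_D$, so by Theorem 1 we have $u=\tilde u$, an instanton. Two such sequences of centers cannot move infinitely far apart, because the total action would then be at least $2S_D-o(1)$.

(a) Suppose two orthonormal eigenfunctions have eigenvalues with nonpositive limits. By Lemma 3 these limits are eigenvalues of an instanton Hessian, so they vanish. Around the centers of the first eigenfunction, both weak limits are multiples of $\chi$. Some normalized linear combination therefore tends weakly to zero there. It is still an approximate zero mode, so Lemma 3 gives a second sequence of centers, at diverging distance. This is impossible.

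(b) Put $v_n=u_n-\tilde u_n$. If $\|v_n\|$ does not tend to zero, Lemma 3 with $\psi_n=v_n/\|v_n\|$ gives $u\ne\tilde u$, a contradiction. So $v_n\to0$ in $L^2$, and by interpolation in $L^6$. Since $(-\Delta+2)v_n=-\Pi_n(Q_nv_n)$, it tends to zero in $H^2$.

(c) If $k_n\neq0$, apply Lemma 3 with $\tilde u_n=u_n$ and $\psi_n=k_n/\|k_n\|$. The limiting field is a multiple of the zero mode $\psi$, contrary to $\nu>0$ in (27). If $k_n=0$ and $u_n\ne1$, apply it with $\tilde u_n=1$ and $\psi_n=w_n/\|w_n\|$. Then the zero field is exceptional, contrary to Lemma 1. ∎

Take $\theta<1$. By (b), each point of $\Omega$ is within distance $1$ of a ground state, so $\|w\|_{H^2}<M$ on $\Omega$. Hence $\Omega$ is a union of components of $\{A<s_2\}$. Condition (I) follows from (c).

For (II), let $u_g$ be a ground state for $k$. Let $\chi$ be the normalized lowest eigenvector of $L_{u_g}$, and $Y$ its orthogonal complement. The inequality $\|Qy\|\le\|Q\|_{L^3}\|y\|_{L^6}\le\frac12\|\Delta y\|+C\|y\|$ gives

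$$\|y\|_{H^2}\le C(\|L_{u_g}y\|+\|y\|).$$

A constant test function shows $\lambda(u_g)\le C$, so $\|\chi\|_{H^2}\le C$. By (a), $\|y\|_{H^2}\le C\|L_{u_g}y\|$ on $Y$. The second derivative of $K:H^2\to L^2$ is bounded on $\|w\|_{H^2}\le M$. All these constants depend only on $c$ and $M$.

The contraction principle then gives $\theta_1,\theta_2>0$, depending only on $c$ and $M$, with the following property. For $|x|<\theta_1$, the $Y$ component of the equation $K[u_g+x\chi+y]=k$ has exactly one solution $y(x)\in Y$ with $\|y\|_{H^2}\le\theta_2$. We may take this box so small that it lies within distance $1$ of $u_g$, and that $L_u$ stays positive on $Y$ throughout it.

The box contains a ball around $u_g$ of some radius $\theta(c,M)$. We use this $\theta$ in Lemma 5, which fixes $\delta$. The solutions in $\Omega$ are then exactly those on the arc $u(x)=u_g+x\chi+y(x)$. Along this arc $f'=\langle K[u]-k,\chi\rangle$, and $f''$ is the Schur complement of the $Y$ block of $L_u$. This is (II).

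For (III) we show that $S_X\to S_D$. Lemma 3 gives $\liminf S_X\ge S_D$. Conversely, an instanton can be approximated in $H^2$ by functions with $w\in C_c^\infty$ and $\lambda<0$. For large $\ell$ and $\Lambda$, their projections on $X$ still have $\lambda<0$ and nearly the same action. So $\limsup S_X\le S_D$.

Equations (10) and (14) now give the main result.

**Theorem 2.** *Let $D=3,4,5$. There is $\delta>0$ such that, for all sufficiently large $\ell$ and $\Lambda$, the Borel transform $B$ of the perturbation series of $\mathcal F$ continues analytically along $[0,S_D+\delta]$. The off-perturbative part*

$$F_G(t)=\mathcal F(t)-\frac1t\int_0^{S_D+\delta}e^{-s/t}B(s)\,ds$$

*is positive for small $t$, and*

$$\lim_{\ell,\Lambda\to\infty}\ \lim_{t\to0}\ t\ln F_G(t)=-S_D. \tag{30}$$

With $t$ given by (2), this is eq. (4). In particular $\mathcal F$ is not analytic at $t=0$. If it were, it would differ from the Borel integral by $O(t^{-1}e^{-(S_D+\delta)/t})$.

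The same exponent results from the definition used in [6,7],

$$\tilde F_G=-\beta^{-1}\,\overline{\ln(1+Z_1/Z_0)},$$

evaluated at the saddle-point level for any fixed $\beta>0$. Here $Z_0=e^{-\beta E(k)}$, and $Z_1$ is the sum of $e^{-\beta\mathcal H_k}$ over the other localized minima, meaning those with $\|w\|_{H^2}\le M$.

Indeed, for almost every $k$ there are at most $3^N$ such minima, by Bézout's theorem. Each has $\int u>0$, so its energy is at least $E(k)$. The logarithm is therefore bounded. It vanishes for $\frac12\|k\|^2<S_X$, and it is positive wherever $U>0$. The argument leading to (10) shows that (30) also holds for $|\tilde F_G|$.

## 5. Discussion

Off-perturbative contributions are present in every integer dimension between the lower and the upper critical dimensions. Thus $D=3$ is not an upper critical dimension for them.

The replica equations (17) look for critical points of the action $A$. By Lemma 1 these have no nontrivial stable solutions for $D=3,4,5$. In the scheme of Section 2, this absence is what makes the Borel integral well defined beyond $S_D$. It does not prevent a second minimum from appearing. The second minimum appears through a splitting of the ground state, at a point where the quadratic and cubic terms along the soft mode both vanish. This is the threefold degeneracy observed in [8]. It requires the term $\nu u\chi^2$ in (27), which (17) lacks.

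The scheme also gives the power of $t$ in the prefactor, under nondegeneracy assumptions which we have not proved. Suppose that $S_X$ is reached on finitely many translation orbits. Suppose that near each of them the function $f$ has, up to an additive constant, the normal form $\frac14x^4-\frac12ax^2-bx$, with $a$ and $b$ independent coordinates on the fields. Suppose also that the action grows linearly in $a$, and has a nondegenerate minimum on $a=b=0$ apart from translations.

For $a>0$, eq. (9) gives

$$\int U\,db=\int_0^{\sqrt a}(x^3-ax)^2dx=\frac8{105}\,a^{7/2}.$$

The integral over $a$ then gives $t^{9/2}$. The Gaussian normalization of $a$ and $b$ gives $t^{-1}$, and the translations give $Vt^{-D/2}$. Under these assumptions $F_G\propto V\,t^{(7-D)/2}e^{-S_X/t}$.

The results have three limitations.

- As in a one-instanton calculation, $t\to0$ is taken before $\ell,\Lambda\to\infty$. Exchanging the limits would require control of a gas of instantons and of domain walls on all scales, which is not given here.
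- We have not shown that the instanton is spherically symmetric, so a radial computation gives, strictly, an upper estimate of $S_D$. No numerical values of $S_4$ and $S_5$ are offered.
- Thermal fluctuations are neglected, as in [6–8]. The effect of multiple minima at the critical point, which has been studied by the functional renormalization group [15], lies outside the present approach.
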